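\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Stab}{\mathrm{Stab}^\dagger(X)}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\RcHom}{\mathbf{R}\mathcal{H}om}
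\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The exact range of spherical involutions]{The exact range of the
involutions defined by spherical bundles on moduli spaces of sheaves on K3
surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a K3 surface, the twist along a stable spherical bundle of rank one or two,
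followed by duality, is an involutive functor. We give a necessary and
sufficient numerical condition for it to induce a birational involution on a
moduli space of stable torsion-free sheaves. Nothing is assumed about the
Picard lattice, the polarization or the divisibility of the Mukai vector. The
involution is always anti-symplectic. We determine when it acts on cohomology
by the expected reflection and, in that case, when it is biregular. In Picard
number one the condition is given by a Pell equation, with corrections in
genus $2$, $4$ and $12$. Where it fails, in genus at least $3$, an explicit
conjugate of the functor gives an involution. This extends a theorem of
Faenzi, Menet and Prieto--Monta\~nez to its optimal range.
\end{abstract}

\maketitle

\section{Introduction}

Moduli spaces of sheaves on K3 surfaces are the main testing ground for
questions about symmetries of irreducible holomorphic symplectic (IHS)
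manifolds. The global Torelli theorem reduces the existence of a birational
involution to arithmetic, see for instance \cite{BC}, but it does not say what
the involution does to a sheaf. Explicit constructions are due to Beauville
\cite{Bea}, Markman and O'Grady \cite{Mar,OG}, and Beri and Manivel
\cite{BeM}. Faenzi, Menet and Prieto--Monta\~nez \cite{FMP} showed that all of
them come from one kind of functor, which we now recall.

Let $X$ be a complex K3 surface and $H$ an ample divisor. Let $\cS$ be a
slope-stable spherical bundle of rank $\rho\in\{1,2\}$ and Mukai vector $\s$.
Put $\cL=\det(\cS)^{2/\rho}$, so that $\cS\simeq\cS^\vee\otimes\cL$. Writing
$\bT_\cS$ for the spherical twist, set
\[
\Phi(\cE)=\RcHom(\bT_\cS(\cE),\cL[1]).
\]
This is an involutive anti-auto-equivalence of $\Db(X)$ \cite[\S3.1]{FMP}. On
Mukai vectors it is the reflection
\[
\Phi(\uu)=\uu-\pr\uu\hh\,\hh,\qquad \hh=\s-(0,0,2/\rho),\qquad \hh^2=2.
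\]
We denote by $\M(\vv)$ the moduli space of stable sheaves with Mukai vector
$\vv$, stability being defined by the polynomial
$\chi(\cS,\cE(nH))/\rk(\cE)$. When $c_1(\cS)\in\QQ H$, as in \cite{FMP}, this
is Gieseker stability. Degrees are measured relative to $\cS$:
\[
\deg(\uu)=\bigl(c_1(\uu)-\rk(\uu)c_1(\cS)/\rho\bigr)\cdot H.
\]

The main theorem of \cite{FMP} states that $\Phi$ induces an anti-symplectic
birational involution of $\M(\vv)$ when $\Pic(X)=\ZZ H\oplus^\perp N$, the
genus of $H$ is $4g_0+2$, and
\begin{equation}\label{FMPvectors}
\s=(2,H,2g_0+1),\quad \vv=\bigl(2k+1,(k+1)H,g_0(2k+3)+k+1\bigr),\quad
g_0\ge k(k+1).
\end{equation}
This gives finitely many vectors in each genus. Like the vectors $(r,H,r)$ of
Markman and O'Grady, they have the smallest possible positive degree, and the
proofs of stability depend on this.

The aim of this paper is to treat all surfaces and all vectors. Call $\vv$
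\emph{admissible} if
\[
\Phi(\vv)=\vv,\qquad \rk(\vv)>0,\qquad \deg(\vv)>0,\qquad \vv^2\ge0.
\]
The condition on the degree loses nothing, see Remark \ref{negative}. An
algebraic Mukai vector $\uu$ is \emph{critical} for $\vv$ if
$q=\deg(\uu)/\deg(\vv)$ is positive and the numbers
\[
\rk(\uu)-q\rk(\vv),\qquad \rk(\Phi(\uu))-q\rk(\vv)
\]
are both positive, both negative, or both zero. A \emph{critical
decomposition} is an equality $\vv=\uu+\ww$ with $\uu,\ww$ critical and
$\uu^2,\ww^2\ge-2$. There are finitely many of them, and we set
\[
\kappa(\vv)=\min\{\pr\uu\ww\mid \vv=\uu+\ww
\text{ is a critical decomposition}\}\in\ZZ\cup\{\infty\}.
\]

\begin{mainthm}\label{A}
Let $(X,H)$ be any polarized K3 surface and let $\vv$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item There is $\cE\in\M(\vv)$ with $\Phi(\cE)\in\M(\vv)$ if and only if
$\kappa(\vv)\ge2$. In this case $\Phi$ induces an anti-symplectic birational
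involution $\varphi$ of $\M(\vv)$.
\end{enumerate}
Suppose further that $\kappa(\vv)\ge2$, that $\vv^2>0$ and that all semistable
sheaves with vector $\vv$ are stable. Let
$\theta:\vv^\perp\to\HH^2(\M(\vv),\ZZ)$ be the Mukai isometry.
\begin{enumerate}[label=(\roman*),start=2]
\item The action $\varphi^*$ is the reflection
$\alpha\mapsto-\alpha+(\alpha,\theta(\hh))\,\theta(\hh)$ if and only if
$\kappa(\vv)\ge3$.
\item If $\kappa(\vv)\ge3$, then $\varphi$ is biregular if and only if
$\kappa(\vv)=\infty$ and $(\vv+\s)^2<-2$.
\end{enumerate}
\end{mainthm}

A vector of minimal degree has $\kappa(\vv)=\infty$, so this contains the
theorem of \cite{FMP}. It also shows that, for the vectors \eqref{FMPvectors}
of positive square, the invariant lattice is always $\langle2\rangle$, whereas
\cite[\S5.3]{FMP} leaves three possibilities. See Corollary \ref{FMPcor}.

The criterion takes a closed form when $\Pic(X)=\ZZ H$. Write $H^2=2t=2g-2$.
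Up to tensoring by a line bundle, either $\cS=\cO_X$, or $g$ is even and
$\s=(2,H,g/2)$. We write the invariant vectors, and define a normalized slope
$\tau$, as follows:
\[
\begin{array}{lll}
\rho=1:&\vv=(r,cH,r),&\tau=c/r,\\[2pt]
\rho=2:&\vv=\bigl(r,cH,tc-\tfrac{t-1}4r\bigr),&\tau=2c/r-1.
\end{array}
\]
Admissibility means $r>0$ and $\tau\ge1/\sqrt t$. If $t$ is not a square, let
$(a_j,b_j)_{j\ge1}$ be the positive solutions of
\[
a^2-tb^2=\rho^2
\]
in increasing order. The numbers $\tau_j=a_j/(tb_j)$ decrease to $1/\sqrt t$.
If $t$ is a square, put $\tau_1=0$. Finally we define an open interval $J$ and
a spherical vector $\ff$ by
\[
\begin{array}{lll}
(\rho,g)=(2,4):&J=(1,\tfrac43),&\ff=(1,H,4),\\[2pt]
(\rho,g)=(2,12):&J=(\tfrac13,\tfrac4{11}),&\ff=(3,2H,15),
\end{array}
\]
and we put $J=\emptyset$ in all other cases.

\begin{mainthm}\label{B}
Let $\Pic(X)=\ZZ H$ and $g\ge3$. Let $\vv$ be admissible, and primitive if
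$\vv^2=0$. Then $\Phi$ induces a birational involution of $\M(\vv)$ if and
only if
\[
\tau\ge\tau_1\qquad\text{and}\qquad\tau\notin J.
\]
If this holds, $\vv$ is primitive and $\vv^2>0$, then $\varphi^*$ is the
reflection of Theorem \ref{A} unless $\tau=\tau_1$ or $\tau=\sup J$.
\end{mainthm}

Thus every genus has infinitely many good primitive vectors. Genus $2$ is
settled in Example \ref{genus2}. The vectors left out by Theorem \ref{B} can
be reached by composing several twists, a possibility raised at the end of
\cite[\S4]{FMP}. Let $\cS_j$ be the stable spherical bundle whose Mukai vector
is invariant, of rank $a_j$ and of normalized slope $b_j/a_j$. Let $\cF$ be
the stable bundle with vector $\ff$.

\begin{mainthm}\label{C}
Let $X$ and $\vv$ be as in Theorem \ref{B}. Put
$\Psi=\bT_{\cS_1}\circ\cdots\circ\bT_{\cS_j}$ if $\tau_{j+1}\le\tau<\tau_j$,
and $\Psi=\bT_\cF^2$ if $\tau\in J$. Then, up to an even shift,
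$\Psi^{-1}\circ\Phi\circ\Psi$ induces an anti-symplectic birational involution
of $\M(\vv)$.
\end{mainthm}

For the proofs, we show that $\cE$ and $\Phi(\cE)$ are both stable exactly
when $\cE$ is stable along a certain segment of Bridgeland stability
conditions. The idea of joining two large volume limits comes from Minamide,
Yanagida and Yoshioka \cite{MYY}. Coskun, Nuer and Yoshioka \cite{CNY}
combined it with the wall-crossing theory of Bayer and Macr\`i \cite{BM2} to
study the twist along $\cO_X$ in Picard number one. Their work is the closest
precedent for Theorem \ref{A}(i) and for the case $\rho=1$ of Theorem \ref{B}.
Reflections in minimal degree go back to \cite{Mar,Y1}. In our setting the
segment may pass through intersections of walls and $\vv$ need not be
primitive. We deal with this by a codimension estimate based on the symplectic
form, which leads to a condition analogous to Crawley-Boevey's for
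preprojective algebras \cite{CB}.

Yoshioka \cite{Y3} has recently proved that, in Picard number one, birational
maps between IHS moduli spaces of sheaves are induced by possibly
contravariant equivalences. Because of totally semistable walls, his result
does not in general specify the equivalence. Theorems \ref{B} and \ref{C} give
the equivalence explicitly for the involutions considered here.

Section \ref{prelim} collects the background and proves the codimension
estimate. Section \ref{construction} describes the action of $\Phi$ on
stability conditions. The existence statements are proved in Section
\ref{existence}. Section \ref{properties} contains examples, and treats the
symplectic form, the cohomology and regularity.

\section{Preliminaries}\label{prelim}

We first fix coordinates adapted to $\cS$ and list the facts on stability
conditions that will be used. We then decide when stable objects exist for a
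stability condition which need not be generic.

\subsection{Mukai vectors}\label{coordinates}

Let $\Lambda$ be the algebraic Mukai lattice. A vector is \emph{spherical} if
its square is $-2$ and \emph{isotropic} if its square is $0$. Put
$\beta=c_1(\cS)/\rho$, and let $\omega\in\RR_{>0}H$ satisfy $\omega^2=2$. We
write
\[
[R,D,A]=(\rho R,D,A/\rho)\,e^\beta .
\]
Then
\[
[R,D,A]^2=D^2-2RA,\qquad \s=[1,0,1],\qquad \bT_\cS[R,D,A]=[-A,D,-R].
\]
So far the rank of $\cS$ could be arbitrary. For $\rho\le2$ we also have
\[
\hh=[1,0,-1],\qquad \Phi[R,D,A]=[A,D,R].
\]
For an admissible vector $\vv$ and a second vector $\uu\in\Lambda$ we always
use the notation
\begin{gather*}
\vv=[R,D,R],\qquad \uu=[R',D',A'],\\
\delta=D\cdot\omega,\qquad \delta'=D'\cdot\omega,\qquad q=\delta'/\delta,\qquad
m=A'-R'.
\end{gather*}
Here $R,R'\in\frac1\rho\ZZ$, and $m=-\pr\uu\hh$ is an integer. The Hodge index
theorem gives $\delta'^2\ge2D'^2$.

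\begin{rmk}\label{negative}
Let $\cE$ be a stable torsion-free sheaf with vector $\vv=[R,D,R]$ and
$\vv^2\ge0$. Then $D^2>0$, so $\delta\ne0$. Consider the triangle
\[
\RHom(\cS,\cE)^\vee\otimes\cS\to\Phi(\cE)\to\RcHom(\cE,\cL)[1].
\]
If $\delta<0$, then $\Hom(\cS,\cE)=0$ and $\chi(\cS,\cE)=2R>0$. Hence
$\Ext^2(\cS,\cE)\neq0$, and $\Phi(\cE)$ has cohomology in degree $-2$. If
$\delta>0$, then $\Ext^2(\cS,\cE)=0$ and $\Phi(\cE)$ is concentrated in
degrees $-1$ and $0$.
\end{rmk}

\subsection{Stability conditions and the symplectic form}

Let $\Stab$ be Bridgeland's component of the space of stability conditions
\cite{Bri}. The central charge $Z$ of a point $\sigma$ is the pairing with a
vector whose real and imaginary parts span a positive plane, so $\ker Z$ is
negative definite. The map $\sigma\mapsto Z$ is a covering onto its image. We
write $\sigma\sim\sigma'$ for conditions in the same orbit of the natural
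action of $\CC$. Such conditions have the same stable objects.

Let $\M_\sigma(\vv)$ be the moduli space of $\sigma$-\emph{stable} objects
with vector $\vv$, up to even shift. It is open in the space of simple
complexes, and it is smooth and symplectic of dimension $\vv^2+2$
\cite{Tod,Ina}. We shall use the following results.

\begin{enumerate}[label=(S\arabic*)]
\item\label{local} (\cite[\S9]{Bri}.) Given $\sigma$ and $\vv$, there is a
neighbourhood of $\sigma$ with the following property. For $\sigma'$ in it,
with central charge $Z'$, an object $\cE$ with vector $\vv$ is
$\sigma'$-stable if and only if it is $\sigma$-semistable and
$\im(Z'(\cG)/Z'(\cE))<0$ for all non-zero proper subobjects $\cG$ of the same
$\sigma$-phase.
\item\label{nonempty} (\cite[Theorem 2.15]{BM2}, \cite[Lemma 7.2]{BM1}.) For
every $\sigma$, each spherical vector is the vector of a $\sigma$-semistable
object. If $\vv\neq0$, $\vv^2\ge0$ and $\sigma$ is generic, then
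$\M_\sigma(\vv)$ is empty exactly when $\vv$ is isotropic and not primitive.
\item\label{HC} (\cite[Theorem 5.7]{BM2}.) If $\vv^2>0$ and there is an
isotropic $\uu$ with $\pr\uu\vv=1$ and $Z(\uu)\in\RR Z(\vv)$, then
$\M_\sigma(\vv)=\emptyset$.
\end{enumerate}
In \ref{nonempty} and \ref{HC}, one passes from generic to special $\sigma$
using that semistability is closed and stability is open in $\sigma$.

A perfect complex $\cE$ on $T\times X$, with $T$ smooth, defines a $2$-form
$\eta(\cE)$ on $T$. It is the component of
$\ch_2(\cE)\in\HH^2(\Omega^2_{T\times X})$ in
$\HH^0(\Omega^2_T)\otimes\HH^2(\cO_X)$, so it is additive on distinguished
triangles. Up to a universal constant, its value at $p\in T$ is the pull-back
of Mukai's form on $\Ext^1(\cE_p,\cE_p)$ by the Kodaira--Spencer map, see
\cite[Chapter 10]{HL}.

\subsection{Existence of stable objects}

Let $\vv\ne0$ satisfy $\vv^2\ge0$, and let $Z$ be given by a positive plane.
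A \emph{$Z$-decomposition} is an equality $\vv=\uu+\ww$ in $\Lambda$ with
\[
\uu^2,\ww^2\ge-2,\qquad Z(\uu),Z(\ww)\in\RR_{>0}Z(\vv).
\]
Its \emph{weight} is $\pr\uu\ww$.

The space $V_Z=\RR\vv\oplus\ker Z$ is hyperbolic, and $\ker Z$ separates the
two halves of its light cone. So, for a $Z$-decomposition with
$\uu^2,\ww^2\ge0$,
\begin{equation}\label{CS}
\pr\uu\ww\ge\sqrt{\uu^2\ww^2},\quad
\text{with equality only if $\uu$ and $\ww$ are proportional.}
\end{equation}
For the same reason,
\begin{equation}\label{cone}
\uu\in V_Z,\quad\uu^2\ge0,\quad\pr\uu\vv>0\quad\Longrightarrow\quad
Z(\uu)\in\RR_{>0}Z(\vv).
\end{equation}

\begin{lemma}\label{obstruction}
There is a $Z$-decomposition of weight at most $1$ if and only if one of the
following holds:
\begin{enumerate}[label=(\alph*)]
\item $\vv$ is isotropic and not primitive;
\item there is a spherical $\uu$ with $Z(\uu)\in\RR_{>0}Z(\vv)$ and
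$\pr\uu\vv<0$;
\item $\vv^2>0$ and there is an isotropic $\uu$ with
$Z(\uu)\in\RR_{>0}Z(\vv)$ and $\pr\uu\vv=1$.
\end{enumerate}
In that case $\M_\sigma(\vv)=\emptyset$ for every $\sigma\in\Stab$ with
central charge $Z$.
\end{lemma}

\begin{proof}
Take a decomposition of weight at most $1$. If one term is spherical, we get
(b). Otherwise, by \eqref{CS}, either the weight is $0$ and (a) holds, or the
weight is $1$ and one term is isotropic, which gives (c). Conversely, (a)
gives a decomposition of weight $0$. In cases (b) and (c) the vector
$\ww=\vv-\uu$ satisfies $\ww^2\ge0$, $\pr\ww\vv>0$ and $\pr\uu\ww\le1$, and we
apply \eqref{cone} to it.

In cases (a) and (c), the last assertion follows from \ref{local},
\ref{nonempty} and \ref{HC}. In case (b), suppose that
$\cE\in\M_\sigma(\vv)$. Choose a semistable object with vector $\uu$ and the
same phase as $\cE$. For each of its stable factors $\cG$, the number
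$\pr{\vv(\cG)}\vv$ equals $\vv^2$ if $\cG\simeq\cE$, and
$\dim\Ext^1(\cG,\cE)$ otherwise. Summing, we get $\pr\uu\vv\ge0$, a
contradiction.
\end{proof}

\begin{prop}\label{path}
Let $(\sigma_p)_{p\in[0,1]}$ be a path in $\Stab$, with central charges $Z_p$,
and let $c\in\{2,3\}$. Suppose that, for all $p$, all $Z_p$-decompositions of
$\vv$ have weight at least $c$. Then $U=\bigcap_p\M_{\sigma_p}(\vv)$ is a
non-empty open subset of each $\M_{\sigma_p}(\vv)$, with complement of
codimension at least $c-1$. If there are no decompositions at all, this
complement is empty.
\end{prop}

\begin{proof}
Fix $\sigma$ on the path, with central charge $Z$. Take $\sigma'$ in the
neighbourhood given by \ref{local}. Then $\M_\sigma(\vv)$ is open in
$\M_{\sigma'}(\vv)$, and the complement consists of strictly
$\sigma$-semistable objects. Let $W$ be an irreducible component of this
complement, of codimension $e$.

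Iterated extensions of $\sigma$-stable objects are parametrized by countably
many varieties. Hence there is a smooth variety $T$ dominating $W$, such that
the corresponding family $\cE$ on $T\times X$ is an iterated extension of
families $\cE_1,\dots,\cE_n$ of $\sigma$-stable objects of the same phase,
with $n\ge2$. Let $\vv_1,\dots,\vv_n$ be their vectors. At a general point of
$T$ the form $\eta(\cE)$ has rank at least $\vv^2+2-2e$, while $\eta(\cE_i)$
has rank at most $\vv_i^2+2$. Since $\eta(\cE)=\sum\eta(\cE_i)$, we get
\begin{equation}\label{rank}
2e\ge\vv^2+2-\sum_i(\vv_i^2+2)=\sum_i\pr{\vv_i}{\vv-\vv_i}-2n+2.
\end{equation}
We have $\pr{\vv_i}\vv\ge0$ for all $i$. This follows from Lemma
\ref{obstruction}(b) if $\vv_i$ is spherical. Otherwise $\vv_i$ and $\vv$ lie
in the same half of the light cone.

If $(\vv-\vv_i)^2\ge-2$, then $\pr{\vv_i}{\vv-\vv_i}\ge c$ by assumption. If
not,
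\[
\pr{\vv_i}{\vv-\vv_i}=\pr\vv{\vv-\vv_i}-(\vv-\vv_i)^2\ge4.
\]
So \eqref{rank} gives $2e\ge(c-2)n+2$, whence $e\ge c-1$. Moreover, some $i$
satisfies $2\pr{\vv_i}\vv\le\vv^2$, and then $(\vv-\vv_i)^2\ge\vv_i^2\ge-2$.
Therefore $W$ cannot exist if there is no $Z$-decomposition.

Taking $\sigma'$ generic, we deduce from \ref{nonempty} and Lemma
\ref{obstruction}(a) that $\M_\sigma(\vv)\ne\emptyset$. Finally, cover the
path by finitely many intervals, each lying in the neighbourhood attached to
one of its points. Then $U$ is the intersection of the moduli spaces at these
finitely many points, and the statement follows by comparing overlapping
intervals.
\end{proof}

\section{Action of the functor on stability conditions}\label{construction}

The stability of $\Phi(\cE)$ can be read off from $\cE$ by moving in a
half-plane of stability conditions. We first compute the action of the twist
on this half-plane, and then add duality.

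\subsection{The spherical twist}

In this subsection $\cS$ is a slope-stable spherical bundle of \emph{any} rank
$\rho$. For $z=x+iy$ with $y>0$, set
\begin{equation}\label{charge}
Z_z(\uu)=\rho\,\pr{e^{\beta+z\omega/\rho}}\uu=-A'+z\delta'-z^2R'
=(|z|^2R'-A')+z(\delta'-2xR').
\end{equation}
The \emph{slit} of a spherical vector $\uu$ with $R'>0$ is the set of $z$ such
that $Z_z(\uu)\in\RR_{\le0}$. It is given by $x=\delta'/2R'$ and
$|z|^2\le A'/R'$. By the Hodge index theorem its height is at most $1/R'$, so
the slits form a locally finite family in the upper half-plane. Let $\Omega$
be their complement.

By \cite[\S\S10--11]{Bri}, there is a continuous family $\sigma_z\in\Stab$,
$z\in\Omega$, with central charge $Z_z$. Its heart $\cA_x$ is a tilt of the
category of sheaves which depends only on $x$. We shall use two more facts.

\begin{enumerate}[label=(S\arabic*),start=4]
\item\label{geometric} (\cite[\S\S10--11]{Bri}.) Let $\sigma$ be the image of
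a point of $\Stab$ by an auto-equivalence. If its central charge is a multiple
of $Z_z$ and all skyscraper sheaves are $\sigma$-stable of the same phase,
then $\sigma\sim\sigma_z$.
\item\label{volume} (\cite[Proposition 14.2]{Bri}, \cite[\S6]{Tod},
\cite{Mac}.) Let $\rk(\vv)>0$ and $\im Z_z(\vv)>0$. For $y\gg0$, locally
uniformly in $x$, the $\sigma_z$-(semi)stable objects of $\cA_x$ with vector
$\vv$ are the (semi)stable sheaves.
\end{enumerate}

\begin{lemma}\label{axis}
The only spherical vector with $\delta'=0$, $R'>0$ and $A'>0$ is $\s$.
\end{lemma}

\begin{proof}
Let $\uu$ be such a vector. There is a slope-semistable sheaf $\cG$ with
vector $\uu$, by \cite[Theorem 8.1]{Y2} applied to a generic polarization near
$H$. As $\chi(\cS,\cG)=R'+A'>0$, there is a non-zero map $\cS\to\cG$ or
$\cG\to\cS$. The slopes are equal and $\cS$ is slope-stable, so this map has
rank $\rho$. Thus $R'\ge1$. The same argument for $-\bT_\cS(\uu)=[A',-D',R']$
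gives $A'\ge1$. Now $D'^2=2R'A'-2\ge0$ and $D'\cdot H=0$. Hence $D'=0$ and
$R'=A'=1$.
\end{proof}

So the only slit on the imaginary axis is $(0,i]$. For each $Y>1$ and small
$\epsilon_0>0$, the strip $\{0<x<\epsilon_0,\ 1/Y\le y\le Y\}$ lies in the
open set $\{z\in\Omega\mid-1/z\in\Omega\}$. Let $\Omega_\cS$ be the connected
component of this set which contains these strips. The next lemma is a version
of Bridgeland's description of the boundary of the geometric chamber
\cite[Theorem 12.1]{Bri}.

\begin{lemma}\label{twist}
For $z\in\Omega_\cS$ we have $\bT_\cS(\sigma_z)\sim\sigma_{-1/z}$.
\end{lemma}

\begin{proof}
By \eqref{charge}, $Z_z\circ\bT_\cS^{-1}=-z^2Z_{-1/z}$. After rescaling, the
two sides are thus continuous lifts of the same family of central charges. So
it suffices to treat one value of $z$.

Fix $y>1$ and let $p\in X$. The objects $\cS[1]$ and $\cO_p$ are
$\sigma_{iy}$-stable of phase $1$ \cite[Theorem 0.2]{Huy}. The object
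$\cG_p=\bT_\cS^{-1}(\cO_p)$ is an extension in $\cA_0$:
\[
0\to\cS[1]^{\oplus\rho}\to\cG_p\to\cO_p\to0.
\]
We have $\Hom(\cG_p,\cS[1])=\Hom(\cO_p,\cS)=0$. Hence each non-zero quotient
of $\cG_p$ has $\cO_p$ as a quotient, and each proper subobject has only
$\cS[1]$ as stable factor.

Let $z=x+iy$ with $x>0$ small. Then $\im Z_z(\cS[1])=2xy>0$, so $\cS[1]$ has
smaller phase than $\cO_p$. By \ref{local}, all the objects $\cG_p$ are
$\sigma_z$-stable, and they have the same phase. We conclude by
\ref{geometric}.
\end{proof}

\subsection{Preservation of stability}

We return to $\rho\le2$. By \cite[Proposition 2.11]{BM2}, the functor
$\RcHom(-,\cL)$ exchanges $\sigma_z$-stable and $\sigma_{-\bar z}$-stable
objects. Together with Lemma \ref{twist}, this gives, for $z\in\Omega_\cS$,
\begin{equation}\label{inversion}
\cE\text{ is $\sigma_z$-stable}\quad\Longleftrightarrow\quad
\Phi(\cE)\text{ is $\sigma_{1/\bar z}$-stable}.
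\end{equation}
Let $\vv$ be admissible. Choose first $Y\gg1$, then $0<\epsilon\ll1$, and set
\[
I=\{\epsilon+iy\mid1/Y\le y\le Y\}\subset\Omega_\cS.
\]

\begin{prop}\label{segment}
We have
$\{\cE\in\M(\vv)\mid\Phi(\cE)\in\M(\vv)\}=\bigcap_{z\in I}\M_{\sigma_z}(\vv)$.
\end{prop}

\begin{proof}
By \ref{volume}, the moduli space at the top of $I$ is $\M(\vv)$. At the
bottom of $I$, the point $1/\bar z$ is close to $iY$. By \eqref{inversion} and
\ref{volume}, a sheaf $\cE\in\M(\vv)$ is stable there if and only if
$\Phi(\cE)$ is an even shift of a stable sheaf. This shift is zero by Remark
\ref{negative}.

It remains to see that stability at both ends implies stability on $I$. The
heart is constant along $I$. By \eqref{charge}, phases are ordered in the same
way for $Z_z$ and for $(|z|^2R'-A')+i(\delta'-2\epsilon R')$. So the stability
of $\cE$ is a system of strict inequalities, indexed by its subobjects, which
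are affine in $|z|^2$. The claim follows.
\end{proof}

\begin{lemma}\label{critical}
There are finitely many critical decompositions, and each is a
$Z_z$-decomposition for some $z\in I$. Conversely, a $Z_z$-decomposition with
$z\in I$ is either critical or equal to $\vv=(-\s)+(\vv+\s)$. The latter has
weight $2R+2\ge3$.
\end{lemma}

\begin{proof}
In a critical decomposition, one of the terms, say $\uu$, has
$R',A'\ge qR>0$. The inequalities
$4R'A'-4\le2D'^2\le\delta'^2<\delta^2$ then leave finitely many
possibilities. Next,
\begin{equation}\label{aligned}
Z_{iy}(\uu)-qZ_{iy}(\vv)=y^2(R'-qR)-(A'-qR).
\end{equation}
Thus $\uu$ is critical if and only if $Z_{iy}(\uu)\in\RR_{>0}Z_{iy}(\vv)$ for
some $y>0$.

Consider a critical decomposition, so that $0<q<1$. If $R'=A'=qR$, then
$Z_z(\uu)=qZ_z(\vv)$ for all $z$. Otherwise $\im(Z_z(\uu)/Z_z(\vv))$ changes
sign at a point $iy_0$ of the imaginary axis, and $1/Y<y_0<Y$ for large $Y$.
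So it vanishes at a point of $I$ near $iy_0$, where the ratio is close to $q$.

For the converse, let $z$ range over a compact set. The conditions
$\uu^2\ge-2$ and $|Z_z(\uu)|\le|Z_z(\vv)|$ define a finite subset of
$\Lambda$, because $\ker Z_z$ is negative definite. Hence, for small
$\epsilon$, a term $\uu$ of a decomposition occurring on $I$ satisfies
$Z_{iy}(\uu)=qZ_{iy}(\vv)$ for some $y>0$, with $0\le q\le1$. If $0<q<1$, the
decomposition is critical.

Otherwise we may assume $q=0$. Then $\uu$ is spherical, $\delta'=0$ and
$A'=y^2R'$. We have $R'\ne0$, since no $(-2)$-class of $\Pic(X)$ is orthogonal
to $H$. Lemma \ref{axis} gives $\uu=\pm\s$. As
$\im Z_z(\s)<0<\im Z_z(\vv)$ on $I$, we get $\uu=-\s$.
\end{proof}

\section{Existence of the involutions}\label{existence}

This section proves the existence statements of the three theorems, starting
with the most general one. That the involutions are anti-symplectic is shown
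in Proposition \ref{anti}.

\subsection{The general criterion}

\begin{proof}[Proof of Theorem \ref{A}(i)]
Let $U$ be the set in Proposition \ref{segment}. If $\kappa(\vv)\le1$, then
$U=\emptyset$ by Lemmas \ref{critical} and \ref{obstruction}. If
$\kappa(\vv)\ge2$, then $U$ is non-empty, open and dense in $\M(\vv)$, by
Lemma \ref{critical} and Proposition \ref{path}. The functor $\Phi$ is
involutive and can be applied in families, so it induces an involution of $U$.
\end{proof}

Suppose now that $D$ is proportional to $H$, the Picard lattice being still
arbitrary. Write $D'=qD+N$, so that $N\cdot D=0$ and $N^2\le0$. From
$\pr\uu\vv=qD^2-R(2R'+m)$ and $\uu^2=q^2D^2+N^2-2R'(R'+m)$ we obtain the
identities
\begin{align}
R'\pr\uu\vv&=R(R'm+\uu^2)+q(R'-qR)D^2-RN^2,\label{plus}\\
\pr\uu\vv&=Rm+q\vv^2+2R(qR-A').\label{minus}
\end{align}
Replacing $\uu$ by $\Phi(\uu)$ preserves $\uu^2$, $\pr\uu\vv$ and criticality,
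so we may assume $m\ge0$. If $m=0$, then $\uu$ is critical exactly when $q>0$.
A critical vector with $m\ge1$ satisfies one of the following:
\begin{equation}\label{dichotomy}
\begin{array}{lll}
(+)&R'>qR,&\text{and then }\pr\uu\vv>R(m+\uu^2/R');\\[2pt]
(-)&A'<qR,&\text{and then }\pr\uu\vv>Rm+q\vv^2.
\end{array}
\end{equation}

\begin{prop}\label{proportional}
Let $\vv$ be admissible, with $\vv^2>0$ and $D\in\QQ H$. Then
$\kappa(\vv)\ge2$ if and only if none of the following exists:
\begin{enumerate}[label=(\alph*)]
\item a spherical $\uu\in\hh^\perp$ with $q>0$ and $\pr\uu\vv<0$;
\item an isotropic $\uu\in\hh^\perp$ with $\pr\uu\vv=1$;
\item a spherical $\uu$ with $0<qR<R'$, $0<R'm<2$ and $\pr\uu\vv<0$;
\item when $\rho=2$ and $\rk(\vv)=1$, a class $F\in\Pic(X)$ with $F^2=0$ and
$2D\cdot F=1$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{obstruction} and \eqref{aligned}, $\kappa(\vv)\le1$ if and only
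if there is a critical $\uu$ which is spherical with $\pr\uu\vv<0$, or
isotropic with $\pr\uu\vv=1$. For $m=0$ this gives (a) and (b). In (b), the
condition $q>0$ is automatic, by \eqref{cone} applied to $Z_i$. For spherical
$\uu$ with $m\ge1$, \eqref{dichotomy} gives (c).

Let $\uu$ be isotropic and critical, with $m\ge1$ and $\pr\uu\vv=1$. By
\eqref{dichotomy} we have $Rm<1$, so $R=\frac12$ and $m=1$. Therefore
\[
D'^2=2R'(R'+1),\qquad 0<D\cdot D'=R'+\tfrac32,\qquad
D^2=\vv^2+\tfrac12\ge\tfrac52.
\]
In case $(+)$ we have $R'>0$, and the Hodge index theorem forces $R'=\frac12$
and $D^2=\frac52$. Then $F=D-D'=c_1(\vv)-c_1(\uu)$ satisfies (d). In case
$(-)$ we have $q<1$, hence $R'+1<\frac12$ and $R'=-1$. Then $F=D'$ satisfies
(d).

Conversely, let $F$ be as in (d). Since $2D\equiv c_1(\cS)$ modulo $2$, the
number $c_1(\cS)\cdot F$ is odd. So $\uu=[0,F,-1]$ is integral. It is
critical and isotropic, and $\pr\uu\vv=1$.
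\end{proof}

For $\rho=1$, the lattice $\hh^\perp\cap\Lambda$ is the N\'eron--Severi
lattice of $X^{[2]}$. By \cite[Theorem 12.3]{BM2}, the absence of (a) says
that $\vv$ lies in the closed movable cone of this fourfold.

\subsection{Picard number one}

Let $\Pic(X)=\ZZ H$ and $g\ge3$. Then $t\ge2$, and $t$ is odd if $\rho=2$.
Write $D=dH$ and $D'=d'H$, so that $\tau=d/R$. The numbers $d-R$ and
$\rho(R'd-Rd')$ are integers.

The invariant spherical vectors of positive rank and degree are
\[
\s_j=\tfrac1\rho[a_j,b_jH,a_j],\qquad j\ge1.
\]
For $\rho=2$ these are integral because $a_j\equiv b_j$ modulo $2$, and
$t\equiv1$ modulo $4$ if $a_j$ is odd. Note that $\pr{\s_j}\vv$ has the sign
of $\tau-\tau_j$.

\begin{lemma}\label{list}
Let $\vv$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item The critical spherical vectors $\uu$ with $\pr\uu\vv\le0$ are the $\s_j$
with $\tau\le\tau_j$, together with $\ff$ and $\Phi(\ff)$ if
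$\inf J<\tau\le\sup J$. We have $\pr\ff\vv=0$ exactly when $\tau=\sup J$.
\item There is no critical isotropic $\uu$ with $\pr\uu\vv\in\{1,2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $m\ge0$.

(i) If $m=0$, then $\pr\uu\vv\le0$ forces $R'>0$, so $\uu$ is some $\s_j$. If
$m\ge1$, we are in case $(+)$ of \eqref{dichotomy} and $R'm<2$. We also have
$td'^2=R'(R'+m)-1$. For $\rho=1$ this gives $t=1$, which is excluded. For
$\rho=2$ the possibilities are
\[
\begin{array}{c|ccccc}
(2R',m)&(1,1)&(1,2)&(1,3)&(2,1)&(3,1)\\\hline
t(2d')^2&-1&1&3&4&11
\end{array}
\]
As $t\ge3$ is odd, only two remain: $\uu=\frac12[1,H,7]$ with $t=3$, and
$\uu=\frac12[3,H,5]$ with $t=11$. In both cases $\uu=\ff$. The condition
$R'>qR$ reads $\tau>d'/R'=\inf J$, and $\pr\ff\vv=R(t\tau-4)$.

(ii) We have $R'A'=td'^2>0$, and $R,d,d'\ge1/\rho$. If $R'<0$, then
\[
\pr\uu\vv\ge2tdd'+2\sqrt t\,Rd'\ge2(t+\sqrt t)/\rho^2>2.
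\]
If $R'>0$ and $m=0$, then $t$ is a square and
$\pr\uu\vv=2\sqrt t\,d'(\sqrt t\,d-R)$. The last factor is an integer, so
$\pr\uu\vv$ is a multiple of $2\sqrt t/\rho\ge3$. If $R'>0$ and $m\ge1$, then
$R'<\sqrt t\,d'<A'$. Since $\sqrt t\,d'\ge qR$, we are in case $(+)$, and
\eqref{plus} gives
\[
\pr\uu\vv=Rm+\frac{2td'}{R'}(R'd-Rd')>\frac{1+2\sqrt t}\rho>2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemmas \ref{obstruction} and \ref{list}, $\kappa(\vv)\le1$ if and only if
$\tau<\tau_1$ or $\tau\in J$. The first statement now follows from Theorem
\ref{A}(i).

Let $\vv$ be primitive with $\vv^2>0$. By \eqref{CS}, a critical decomposition
of weight $2$ has a term $\uu$ with
\begin{equation}\label{divisorial}
(\uu^2,\pr\uu\vv)=(-2,0)\quad\text{or}\quad(\uu^2,\pr\uu\vv)=(0,2),
\end{equation}
since otherwise its two terms would be equal. By Lemma \ref{list}, this cannot
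happen if $\tau>\tau_1$ and $\tau\ne\sup J$. The second statement thus follows
from Theorem \ref{A}(ii), proved in \S\ref{cohomology}.
\end{proof}

\subsection{Involutions from several spherical twists}

We keep the assumptions of the previous subsection. The kernel of $Z_z$ is now
spanned by
\[
\kk_z=[1,x\omega,|z|^2].
\]
A spherical vector $\uu$ of positive rank is a positive multiple of
$\kk_{z_\uu}$, where $z_\uu$ is the top of its slit. It is the vector of a
slope-stable bundle $\cG$, because its rank is prime to $c_1(\uu)$.

We shall apply Lemma \ref{twist} to such bundles. Replacing $\cS$ by $\cG$
changes $z$ by a real affine transformation. The map $z\mapsto-1/z$ then
becomes the hyperbolic half-turn $\iota_\uu$ about $z_\uu$. It describes the
action of $\bT_\cG$ on the lines $\RR\kk_z$, so it permutes the tops of the
slits.

\begin{proof}[Proof of Theorem \ref{C}]
In the cases considered, $t$ is not a square and $\vv^2>0$. If
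$J\ne\emptyset$, then $\tau_1$ equals $2/3$ or $10/33$, so $\tau_1<\inf J$.

\emph{Step 1: the unit circle.} Put $z_0=i$ and $z_j=z_{\s_j}$. These points
lie on the unit circle, and $\re z_j=1/(\tau_j\sqrt t)$ for $j\geq1$. Let
$C_j$ be the open arc from $z_j$ to $z_{j+1}$.

Suppose that the slit of $\uu$ meets $\{|x|<1,\ |z|\ge1\}$. Then $m\ge0$ and
$td'^2<R'^2$, that is, $R'm<1$. If $m\ge1$, this gives $R'=\frac12$, $m=1$ and
$td'^2<0$, which is absurd. So $m=0$, and the slit meets this region only at
its top, which is some $z_j$ or $-\bar z_j$. Hence $\Omega$ contains the arcs
$C_j$, their mirror images, and the vertical half-lines above them.

In particular $C_0\subset\Omega_\cS$. By \eqref{inversion}, $\Phi$ preserves
$\sigma_z$-stability for $z\in C_0$. For $j\ge1$, the half-turn $\iota_{\s_j}$
reverses the unit semicircle and permutes the tops lying on it, so it maps
$C_j$ onto $C_{j-1}$. By Lemma \ref{twist}, for $z\in C_j$,
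\begin{equation}\label{arcs}
\bT_{\cS_1}\cdots\bT_{\cS_j}(\sigma_z)\sim\sigma_{z'}
\quad\text{for some }z'\in C_0.
\end{equation}

\emph{Step 2: decompositions of small weight.} We have
$\pr{\kk_z}\vv=x\delta-R(1+|z|^2)$. The region
\[
G=\{z\mid |z|\ge1,\ 0<2Rx<\delta,\ \pr{\kk_z}\vv\le0\}
\]
is stable under upward translations. For $z\in G$, the real vector $\kk_z$
satisfies the conditions defining critical vectors, with both signs positive.
So a slit which meets $G$ belongs to a vector with $m\ge0$ from Lemma
\ref{list}(i). It also follows from \eqref{aligned} that
$V_{Z_z}=V_{Z_{iy'}}$ for some $y'>0$.

Suppose that $z\in G$ and that there is a $Z_z$-decomposition of weight at
most $1$. Case (c) of Lemma \ref{obstruction} is excluded by \eqref{cone} and
Lemma \ref{list}(ii). So there is a spherical $\uu=\alpha\vv+\gamma\kk_z$ with
$\alpha>0$ and $\pr\uu\vv<0$. This forces $\gamma>0$ and $\pr{\kk_z}\vv<0$.
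Thus $\uu$ is critical, of positive rank, with $m\ge0$. Since
$\im Z_z(\uu)>0$, we obtain
\begin{equation}\label{bad}
\pr{\kk_z}\vv<0,\qquad \re z<\re z_\uu,
\end{equation}
where $\uu=\s_l$ with $\tau<\tau_l$, or $\uu=\ff$ with $\tau\in J$.

\emph{Step 3: choice of a path.} Let $\tau_{j+1}\le\tau<\tau_j$. As
$\pr{\s_j}\vv<0$, a point $z_*\in C_j$ close to $z_j$ lies in $G$. We descend
vertically from large $y$ to $z_*$. This path lies in $G\cap\Omega$.
Condition \eqref{bad} never holds on it, since $\re z_l<\re z_*$ for $l\le j$.
Put $\sigma=\sigma_{z_*}$.

Now let $\tau\in J$. We descend along a vertical line with $x$ slightly
smaller than $\delta/2R$, hence larger than $\re z_\ff$, until we meet the
semicircle $\pr{\kk_z}\vv=0$. We follow this semicircle to the left until it
meets the unit circle, at a point $z_*$. We have
$\re z_*=1/(\tau\sqrt t)$, so $z_*\in C_0$. This path lies in $G$, and
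\eqref{bad} never holds on it. It crosses the slit of $\ff$ once, below the
top, and meets no other slit.

We lift this path to $\Stab$, starting from $\sigma_z$. Just to the right of
the slit, Lemma \ref{twist} gives
$\sigma_z\sim\bT_\cF^{-1}(\sigma_{\iota_\ff(z)})$, and the right-hand side
extends continuously across the slit. Just to the left, the same lemma gives
$\sigma_{\iota_\ff(z)}\sim\bT_\cF^{-1}(\sigma_z)$. So the lift ends at a point
$\sigma\sim\bT_\cF^{-2}(\sigma_{z_*})$.

\emph{Step 4: conclusion.} In both cases, using \eqref{arcs} in the first,
$\Psi(\sigma)\sim\sigma_{z'}$ for some $z'\in C_0$. Hence
$\Psi^{-1}\Phi\Psi$ preserves $\sigma$-stability. It fixes $\vv$ because
$\Psi$ fixes $\hh$, so it induces an involution of $\M_\sigma(\vv)$. By
\ref{volume} and Proposition \ref{path}, $\M(\vv)$ and $\M_\sigma(\vv)$ have a
dense open subset in common. Finally $\M(\vv)$ is irreducible
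\cite[Theorem 1.3]{BM1}, so a single even shift works for the general sheaf.
\end{proof}

\section{Properties of the involutions}\label{properties}

We begin with a few cases of the criterion. We then study the action on the
symplectic form and on cohomology, which completes the proofs.

\subsection{Examples}

\begin{ex}
Let $\Pic(X)=\ZZ H$, $g=6$ and $\rho=2$. The only vector of the form
\eqref{FMPvectors} is $(1,H,4)$. We have $(a_1,b_1)=(3,1)$ and $\tau_1=3/5$.
So $\Phi$ induces an involution of $\M(r,cH,5c-r)$ exactly when $5c\ge4r$. It
does not do so on the fourfold $\M(4,3H,11)$. There Theorem \ref{C} applies
with $\Psi=\bT_{\cS_1}$, where $\vv(\cS_1)=(3,2H,7)$.
\end{ex}

\begin{ex}\label{genus2}
Let $\Pic(X)=\ZZ H$ and $g=2$. The primitive isotropic admissible vector
$(1,H,1)$ has minimal degree, so $\kappa=\infty$. For $\vv^2>0$, that is
$\tau>1$, we use Proposition \ref{proportional}. Cases (a) and (d) do not
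occur.

If $\rho=1$, then (b) is excluded by parity, and (c) occurs with $\uu=[1,H,2]$
exactly when $\tau<3/2$. So $\Phi$ induces an involution if and only if
$\tau\ge3/2$.

If $\rho=2$, the candidates in (c) are $\frac12[1,H,5]$ and $[1,H,2]$. Together
they exclude exactly $\tau<3$. Case (b) means $d\pm R=1$. So $\Phi$ induces an
involution if and only if $\tau\ge3$ and $\vv\ne(1,2H,2)$.
\end{ex}

For the Beri--Manivel involution, the hypothesis on the Picard lattice can be
replaced by a classical geometric condition.

\begin{prop}
Let $H$ be primitive of genus $4n-2$, with $n\ge2$, and let $\cS$ be
slope-stable with $\s=(2,H,2n-1)$. Then $\Phi$ induces a birational involution
of $X^{[n]}=\M(1,H,3n-2)$ if and only if $H$ is very ample.
\end{prop}

\begin{proof}
We have $\vv=\frac12[1,H,1]$ and $H^2=8n-6\ge10$. Put $r'=2R'$ and $\xi=2D'$,
so that $\xi\equiv r'H$ modulo $2$. Then
\[
\xi^2=4\uu^2+2r'(r'+2m),\qquad H\cdot\xi=4\pr\uu\vv+2(r'+m).
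\]
In cases (a) and (c) of Proposition \ref{proportional} we get
$0<H\cdot\xi\le2(r'+m-2)$ and $\xi^2=2r'(r'+2m)-8$. This is incompatible with
the Hodge index theorem, both for $m=0$ and for the five pairs with $r',m\ge1$
and $r'm\le3$.

In case (b) we get $\xi^2=2r'^2$ and $H\cdot\xi=2r'+4$, so $r'\in\{0,1\}$. The
vectors with $r'=0$ are exactly the $[0,F,0]$ with $F\in\Pic(X)$, $F^2=0$ and
$H\cdot F=2$. If $r'=1$, then $H^2\in\{10,18\}$. For $H^2=18$ we get $H=3\xi$,
which is excluded. For $H^2=10$, the class $F=(H-\xi)/2$ again has $F^2=0$ and
$H\cdot F=2$.

Adding case (d), we see that $\kappa(\vv)\le1$ if and only if there is $F$
with $F^2=0$ and $H\cdot F\in\{1,2\}$. For a primitive ample $H$ with
$H^2\ge4$, this is equivalent to $H$ not being very ample \cite{SD}.
\end{proof}

\subsection{Action on the symplectic form}

\begin{prop}\label{anti}
The involutions of Theorems \ref{A} and \ref{C} are anti-symplectic.
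\end{prop}

\begin{proof}
Let $\cE$ be a perfect complex on $T\times X$, with $T$ smooth. A spherical
twist changes its class in K-theory by an exterior tensor product, on which
$\eta$ vanishes. Duality preserves $\ch_2$. Tensoring by $\cL$ changes $\ch_2$
by a multiple of $c_1(\cL)$, which does not contribute to $\eta$. The shift
$[1]$ changes the sign. Hence
$\eta(\Phi\cE)=\eta(\Psi^{-1}\Phi\Psi\cE)=-\eta(\cE)$. We apply this to a
universal family, which exists \'etale locally on $\M(\vv)$.
\end{proof}

\subsection{Action on the cohomology and regularity}\label{cohomology}

Assume that $\vv^2>0$ and that all semistable sheaves with vector $\vv$ are
stable. Then $\vv$ is primitive. By \ref{volume}, $\M(\vv)$ is the moduli
space of a generic stability condition. It is therefore an IHS manifold, and
$\theta$ is a Hodge isometry \cite{Y2,BM1}. For $\lambda>0$, set
\[
\ell_\lambda=[-\delta,(\lambda-1)R\omega,\lambda\delta]\in\vv^\perp\otimes\RR.
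\]
This vector is affine in $\lambda$, and
\begin{equation}\label{ell}
\pr{\ell_\lambda}\uu=\delta\bigl((A'-qR)-\lambda(R'-qR)\bigr),\qquad
\Phi(\ell_\lambda)=-\lambda\ell_{1/\lambda},\qquad \ell_1=-\delta\hh.
\end{equation}
So every critical vector is orthogonal to some $\ell_\lambda$, and $\s$ is
orthogonal to $\ell_1$. With the appropriate sign convention for $\theta$, the
following results are due to Bayer and Macr\`i.

\begin{enumerate}[label=(S\arabic*),start=6]
\item\label{ample} (\cite[Theorem 1.3 and Lemma 9.2]{BM1}.) If $y>1$ and
$\sigma_{iy}$ is generic for $\vv$, then $\theta(\ell_{y^2})$ is ample on
$\M_{\sigma_{iy}}(\vv)$.
\item\label{cones} (\cite[Theorems 12.1 and 12.3]{BM2}.) If $\theta(\ell)$ is
ample, then $\pr\ell\uu\ne0$ for all non-zero $\uu\in\Lambda$ with
$\uu^2\ge-2$ and $0\le\pr\uu\vv\le\vv^2/2$. If $\theta(\ell)$ is in the
interior of the movable cone, then $\pr\ell\uu\ne0$ for all $\uu$ as in
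\eqref{divisorial}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
The formula to be discussed is $\varphi^*\circ\theta=-\theta\circ\Phi$.

Suppose that $\kappa(\vv)\ge3$. By Lemma \ref{critical} and Propositions
\ref{path} and \ref{segment}, the open set $U$ on which $\varphi$ is given by
$\Phi$ has complement of codimension at least $2$. So we may check the formula
on $U$, as in \cite[Proposition 4.14]{OG} and \cite[\S5.2]{FMP}. Let $\cE$ be
a quasi-universal family on $U\times X$, and let $\cG\in\Db(X)$ have Mukai
vector in $\vv^\perp$. Up to a constant factor, $\theta(\vv(\cG))$ is the
first Chern class of the complex $\RHom(\cG,\cE)$ on $U$. We have
\[
\RHom(\cG,\Phi\cE)\simeq\RHom(\cE,\Phi\cG)\simeq\RHom(\Phi\cG,\cE)^\vee[-2],
\]
which gives the formula on algebraic classes. On the transcendental lattice it
holds because $\varphi$ is anti-symplectic.

Conversely, suppose that the formula holds. By \eqref{ell},
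\begin{equation}\label{swap}
\varphi^*\theta(\ell_\lambda)=\lambda\,\theta(\ell_{1/\lambda}).
\end{equation}
For $\lambda\gg0$ the class $\theta(\ell_\lambda)$ is ample by \ref{ample}.
Birational maps preserve the interior of the movable cone, which is convex.
So $\theta(\ell_\lambda)$ lies in this interior for all $\lambda>0$. If
$\kappa(\vv)=2$, then \eqref{CS} and the primitivity of $\vv$ give a critical
vector satisfying \eqref{divisorial}. It is orthogonal to some $\ell_\lambda$,
which contradicts \ref{cones}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(iii)]
If $\kappa(\vv)=\infty$ and $(\vv+\s)^2<-2$, then no decomposition occurs on
$I$, by Lemma \ref{critical}. Hence $U=\M(\vv)$ by Proposition \ref{path}.

Conversely, let $\varphi$ be biregular. By \eqref{swap} and convexity,
$\theta(\ell_\lambda)$ is ample for all $\lambda>0$. Suppose that
$\vv=\uu+\ww$ is a critical decomposition, or that $\uu=-\s$ and
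$\ww=\vv+\s$ with $\ww^2\ge-2$. The weight is at least $3$, so $\pr\uu\vv$ and
$\pr\ww\vv$ are positive. One of them is at most $\vv^2/2$. Both $\uu$ and
$\ww$ are orthogonal to some $\ell_\lambda$, which contradicts \ref{cones}.
\end{proof}

When $\kappa(\vv)=2$, we have shown that $\varphi^*$ differs from the
reflection, but we have not computed it. In the setting of Theorem \ref{B},
this concerns at most two primitive vectors for each pair $(\rho,g)$.

\begin{cor}\label{FMPcor}
Let $\Pic(X)=\ZZ H\oplus^\perp N$, and let $\s$ and $\vv$ be as in
\eqref{FMPvectors}, with $g_0>k(k+1)$. Then the invariant lattice of $\varphi$
is $\langle2\rangle$, and it is generated by a nef class. The involution is
biregular if and only if $g_0\le k(k+3)$.
\end{cor}

\begin{proof}
Every degree is an integral multiple of $\deg(\vv)$, so $\kappa(\vv)=\infty$.
Semistable sheaves are stable because $2k+1$ and $k+1$ are coprime. We have
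\[
\vv^2=2g_0-2k(k+1),\qquad(\vv+\s)^2=\vv^2-2(2k+1)-2.
\]
So Theorem \ref{A} gives everything except nefness. For $y>1$ there is no
$Z_{iy}$-decomposition. By Proposition \ref{path} and its proof,
$\sigma_{iy}$ is generic and $\M_{\sigma_{iy}}(\vv)=\M(\vv)$. By \ref{ample},
$\theta(\ell_\lambda)$ is ample for all $\lambda>1$. Letting $\lambda$ tend to
$1$, we find that $-\theta(\hh)$ is nef.
\end{proof}

For $k=0$ and Picard number one, the invariant lattice was known from
\cite{BC}. In that case the nefness of its generator is expected for all $n$
in \cite{BeM}, where it is checked by computer for $n\le200$.

\end{document}
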